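\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}

\title{Branching sequences with quadratically many transitions in an associative memory model with common external input and bias input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Katahira et al.\ showed, for finitely many patterns, that a common external input and a bias input can steer an associative memory along a branching sequence. We prove that this is possible with extensively many patterns, and with far more transitions than there are neurons. We construct an input cycle of $O(\log N)$ steps in which a weak bias input proposes the next pattern. The network of $N$ neurons moves to that pattern if the transition is stored, and otherwise returns to its present pattern. With the original connections, regular graphs with order $N^{3/2}/\sqrt{\log N}$ transitions are retrieved without error, and the exponent $3/2$ is optimal for cycles of this length. After a constant is subtracted from the cross-correlation matrix, random graphs with order $N^2$ transitions are retrieved with any prescribed error rate, and those with order $N^2/\log^4N$ transitions without error. The capacity previously reported for dense random patterns and pairwise connections is linear in $N$.
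\end{abstract}

\noindent Keywords: branching sequence, common external input, bias input, storage capacity, mixed state, linear response

\section{Introduction}
A recurrent network can store a sequence of patterns in cross-correlation connections \cite{Amari,SK}. The capacity for sequences without branching points has been calculated for pairwise connections \cite{During} and for higher-order ones \cite{Chaudhry,Mishima}. A branching sequence is a directed graph on the patterns, and it has two measures of size: the number $p$ of patterns and the number of transitions. The latter can be of order $p^2$. We ask how many transitions a network can store and use.

Kawamura and Okada showed that a common external input induces transitions along weak cross-correlation connections \cite{KO}. Katahira, Kawamura, Okanoya and Okada added a bias input, which selects one successor at a branching point \cite{KKOO}. They derived macroscopic equations for $p=O(1)$ and found empirically an input that drives the network around a graph of eight patterns.

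Larger graphs have since been treated in other models. Cotteret et al.\ embed any finite state machine in a Hopfield network by storing an additional attractor for every transition \cite{Cotteret}. Their simulations give a number of transitions linear in $N$ for dense patterns, and approach a quadratic number only with sparse coding. Dabagia et al.\ prove that a model of neuronal assemblies learns any finite state machine, using at least the square of the size of its transition table in neurons \cite{Dabagia}. Betteti et al.\ analyze transitions between orthogonal patterns on graphs of out-degree at most one, and examine branching numerically \cite{Betteti}. Graphs can also be realized with one unit per vertex \cite{AP}, but then the representation is not distributed. We know of no earlier result with superlinearly many transitions for dense random patterns and pairwise connections.

The difficulty is that each transition then contributes much less to the internal potential than the crosstalk noise does. In this paper we use the common input to amplify this contribution. The network is held in the mixed state of the present pattern and a proposed one. The common input is then lowered until exactly one direction is unstable, and an asymmetry of order $N^{-1/2}$ in the connections decides the outcome. The instability of two-pattern mixtures is classical \cite{AGS}, and a global input that turns a stable state into a decision point was used by Machens et al.\ \cite{Machens}. What has to be shown is that the amplification works in the presence of extensive crosstalk and over a diverging number of steps.

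Section 2 defines the model and the input cycle. In \S3 we extend the macroscopic description to extensive loading. In \S4 we analyze the mixed state on the scale $N^{-1/2}$ and obtain the main result, Theorem~\ref{thm}, and the capacities. Section 5 concludes.

\section{Model}
We use the model of ref.~\cite{KKOO}. The neurons $x_i^t=\pm1$, $i=1,\dots,N$, follow the synchronous dynamics
\begin{equation}
x_i^{t+1}=\sgn\bigl((Jx^t)_i+\zeta_i^t+\eta^t+cB_i^t\bigr),\qquad
J=\frac1N\,\Xi A\,\Xi^T-\frac pN I,\qquad A=I+W .
\end{equation}
The $N\times p$ matrix $\Xi$ has independent uniform entries $\pm1$. Its columns $\xi^\mu$ are the memory patterns, and its rows are denoted by $\xi_i$. The $\zeta_i^t$ are independent centered Gaussians of variance $\sigma^2$, and $\eta^t$ is the common external input. When pattern $\nu$ is cued, the bias inputs $B_i^t=\pm1$ are independent with means $b_t\xi_i^\nu$. The vector of overlaps is $m_t=m(x^t)=\Xi^Tx^t/N$. We assume
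\begin{equation}
0<c\le\sigma\le0.12,
\end{equation}
which includes the values $\sigma=0.1$ and $c=0.05$ of ref.~\cite{KKOO}. Norms are Euclidean or operator norms, and $e_\mu$ is the $\mu$th unit vector of $\mathbb R^p$.

The branching sequence is an oriented graph: it has no loops, and at most one of $\mu\to\nu$ and $\nu\to\mu$ holds. It is stored in $W$, which has zero diagonal. We consider two settings. In both, $K$ is a large constant, $\alpha$ is a small constant, and $L\in[1,N^{1/4}]$ is a reliability parameter.

\medskip\noindent\textbf{Setting A (given graph).} Here $p\le\alpha N$. We have $W_{\nu\mu}\in[w,\omega]$ if $\mu\to\nu$, and $W_{\nu\mu}=0$ otherwise. All row and column sums of $W$ are at most $R$, where
\begin{equation}
K\sqrt{L/N}\le w\le\omega\le R,\qquad R\,\omega\le\alpha w .
\end{equation}
The \emph{original connections} of ref.~\cite{KKOO} are $W_{\nu\mu}=\varepsilon/p_\mu$ for $\mu\to\nu$, where $p_\mu$ is the out-degree of $\mu$.

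\medskip\noindent\textbf{Setting B (random graph).} Here $p\le\alpha N/L^2$ and $0<q\le1/2$. Independently for each pair, and independently of $\Xi$, we have $\mu\to\nu$, $\nu\to\mu$ or neither, with probabilities $q$, $q$ and $1-2q$. For $\mu\ne\nu$,
\begin{equation}
W_{\nu\mu}=w\,(\mathbf 1[\mu\to\nu]-q),\qquad w=K\sqrt{L/N}.
\end{equation}

\subsection{Effect of common external input}
Put $\phi_0(h)=\erf(h/\sqrt2\sigma)$ and
\begin{equation}
\phi(h)=\frac{\phi_0(h+c)+\phi_0(h-c)}2,\qquad
\chi(h)=\frac{\phi_0(h+c)-\phi_0(h-c)}2\in(0,1).
\end{equation}
Given $x^t$, the $x_i^{t+1}$ are independent with means $\phi(h_i+\eta^t)+b_t\xi_i^\nu\chi(h_i+\eta^t)$, where $h=Jx^t$. The common input acts through the odd increasing map
\begin{equation}
g_\eta(u)=\tfrac12[\phi(\eta+u)-\phi(\eta-u)],\qquad g_\eta'(0)=\phi'(\eta).
\end{equation}

\begin{lemma}\label{scalar}
There is a unique $\eta_R>0$ with $\phi'(\eta_R)=4/3$. Moreover:
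\begin{enumerate}
\item[(i)] $\phi'(1/2)<1/2$, and $g_{1/2}$ has exactly two positive fixed points, $u_H\in(0.5,0.8)$ with slope greater than one and $a_H>0.8$ with slope less than one.
\item[(ii)] $g_{\eta_R}$ and $g_0$ each have one positive fixed point, $a_R$ and $m_*$ respectively, and $a_H<a_R<m_*$. Both maps have slope less than $1/2$ on $[a_H,\infty)$.
\item[(iii)] There is $\eta_P>0$ with $g_{\eta_P}(m_*)=u_H$.
\end{enumerate}
\end{lemma}
\begin{proof}
The even function $\phi'(h)\propto e^{-h^2/2\sigma^2}\cosh(ch/\sigma^2)$ decreases strictly for $h>0$, because $c\le\sigma$. It is strictly convex for $h>\sigma+c$. Also
\[
\phi'(\sigma+c)>\tfrac12\phi_0'(\sigma)>0.241/\sigma>2,\qquad
\phi'(0.4)\le\phi_0'(0.4-\sigma)<0.44 .
\]
The last expression increases with $\sigma$, so it suffices to evaluate it at $\sigma=0.12$. Hence $\sigma+c<\eta_R<0.4$.

For $\eta>\sigma+c$, the slope $g_\eta'(u)=\frac12[\phi'(\eta+u)+\phi'(\eta-u)]$ therefore increases on $[0,\eta-\sigma-c]$, exceeds one on $[\eta-\sigma-c,\eta]$, and decreases to zero on $[\eta,\infty)$. Thus $g_{1/2}(u)-u$ decreases, increases and decreases again. Since $g_{1/2}(0.5)<0.5$ and $g_{1/2}(0.8)>\phi_0(0.18)>0.86$, we obtain (i).

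For $\eta=\eta_R$ and $\eta=0$, the function $g_\eta(u)-u$ increases and then decreases, and $g'_\eta(u)\le\phi'(0.4)$ for $u\ge0.8$. Finally, for $u>0$, $g_\eta(u)$ decreases strictly to zero as $\eta\ge0$ grows. This gives the order of the fixed points and (iii).
\end{proof}

Fix any $b\in(0,1]$ and put $T=\lceil K\log N\rceil$. The \emph{cycle with cue $\nu$} is the following input.
\begin{center}
\begin{tabular}{llll}
phase&time&$\eta^t$&$b_t$\\\hline
pulse&$t=-2T-1$&$\eta_P$&$b$\\
hold&$-2T\le t<0$&$1/2$&$-wa_H\phi'(\eta^t)/(4\chi(\eta^t))$\\
release&$0\le t<T$&$\eta_R$&$-wa_H\phi'(\eta^t)/(4\chi(\eta^t))$\\
rest&$T\le t<2T$&$0$&$0$
\end{tabular}
\end{center}
The negative bias, of order $w$, is a threshold that separates stored transitions from absent ones. The cycle does not depend on the present state, and depends on the graph only through $w$. We say that a state \emph{retrieves} $\mu$ if $\|m-m_*e_\mu\|\le\delta$.

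Constants $C$ and $O(\cdot)$ depend only on $\sigma$ and $c$ unless stated otherwise. We choose, in this order, a small radius $r$, a large $K$, a small $\delta$, a small $\vartheta_0$, a small $\alpha$, and a large $N$. The last four may depend on $b$. Put $\vartheta=\vartheta_0$ in setting A and $\vartheta=\vartheta_0/\sqrt L$ in setting B. Then
\begin{equation}\label{small}
\vartheta\ge N^{-1/5},\qquad p\le\vartheta^3N,\qquad w\le\vartheta,\qquad\|W\|\le\vartheta .
\end{equation}
In setting A the last bound holds because $\|W\|\le R\le\alpha$. For setting B, recall that an $n\times k$ matrix $X$ with independent centered entries in $[-1,1]$ satisfies
\begin{equation}\label{rm}
\|X\|\le C(\sqrt n+\sqrt k+u)\quad\text{with probability at least }1-2e^{-u^2}
\end{equation}
\cite[Theorem 4.4.5]{Vershynin}. Applied to the two triangular parts of $W$, this gives $\|W\|\le Cw(\sqrt p+\sqrt L)\le\vartheta$ except with probability $4e^{-L}$. The same holds conditionally on the relation between one given pair.

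\section{Macroscopic description for extensive loading}
\subsection{Theory}
Fix the present pattern $\mu$ and the cue $\nu\ne\mu$. Let $\langle\cdot\rangle$ be the average over a uniform $\xi\in\{\pm1\}^p$. We call a probability \emph{negligible} if it is at most $N^Ce^{-\sqrt N}$. Uniform estimates of the following kind go back to refs.~\cite{Newman,KP}.

\begin{lemma}\label{patterns}
Except with negligible probability, $\|\Xi\|\le2\sqrt N$ and the following hold.
\begin{enumerate}
\item[(i)] For every function $f(\xi)$ of $(\xi^\mu,\xi^\nu)$ with $|f|\le1$,
\[\Bigl\|N^{-1}\sum\nolimits_i\xi_i\xi_i^Tf(\xi_i)-\langle\xi\xi^Tf\rangle\Bigr\|\le\vartheta.\]
\item[(ii)] For all $\|m\|\le4$, the four values of $\eta$ in the cycle, and $f(\xi)=\phi(\xi\cdot m+\eta)$ or $\xi^\nu\chi(\xi\cdot m+\eta)$,
\[\Bigl\|N^{-1}\sum\nolimits_i\xi_if(\xi_i)-\langle\xi f\rangle\Bigr\|\le\vartheta.\]
\item[(iii)] Every diagonal $H$ with $\|H\|\le1$ and $\operatorname{tr}H^2\le r^2N$ satisfies $\|H\Xi\|\le Cr^{1/3}\sqrt N$.
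\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $v$, the variables $v\cdot\xi_i$ are independent and sub-Gaussian, uniformly in $p$. In (i) it suffices to treat four indicator functions $f$. Bernstein's inequality bounds the failure probability of each quadratic form by $2e^{-\vartheta^2N/C}$, and a net of $9^p$ vectors $v$ suffices. The case $f=1$ gives the bound on $\|\Xi\|$.

In (ii), the component along $v$ obeys the same tail bound. It is $C$-Lipschitz in $(v,m)$ when $\|\Xi\|\le2\sqrt N$, so a net of $(C/\vartheta)^{2p}$ points suffices. Both union bounds are negligible by \eqref{small}.

In (iii), at most $rN$ entries of $H$ exceed $\sqrt r$ in modulus, and the others contribute at most $2\sqrt{rN}$. Apply \eqref{rm}, with $u^2=2rN\log(e/r)$, to each of the at most $(e/r)^{rN}$ submatrices of $\Xi$ with $\lfloor rN\rfloor$ rows.
\end{proof}

From now on we assume these bounds and \eqref{small}. In particular $\|m(x)\|\le2$ for every $x$. Under any product law on $\{\pm1\}^N$, Hoeffding's inequality and a net of $5^p$ directions give
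\begin{equation}\label{conc}
\|m-\E m\|\le\vartheta
\end{equation}
except with negligible probability. The term $-(p/N)I$ in $J$ changes the mean overlap by $O(p/N)$. Hence, except with negligible probability, throughout the cycle
\begin{equation}\label{macro}
m_{t+1}=\Psi_{\eta^t}(Am_t)+b_t\langle\xi\,\xi^\nu\chi(\xi\cdot Am_t+\eta^t)\rangle+O(\vartheta),\qquad
\Psi_\eta(m)=\langle\xi\,\phi(\xi\cdot m+\eta)\rangle .
\end{equation}
This is the equation of ref.~\cite{KKOO} with an error term. After the pulse it reduces to $m_{t+1}=\Psi_{\eta^t}(m_t)+O(\vartheta)$. The Jacobian $\Psi_\eta'(m)=\langle\xi\xi^T\phi'(\xi\cdot m+\eta)\rangle$ is bounded and Lipschitz uniformly in $p$, since $\langle(v\cdot\xi)^4\rangle\le3\|v\|^4$.

The plane spanned by $e_\mu$ and $e_\nu$ is invariant under $\Psi_\eta$. Put
\[
a=m^\nu+m^\mu,\qquad y=m^\nu-m^\mu,\qquad e=e_\nu-e_\mu .
\]
Separating the cases $\xi^\mu=\pm\xi^\nu$ shows that on this plane
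\begin{equation}\label{plane}
\Psi_\eta:\ (a,y)\mapsto(g_\eta(a),g_\eta(y)).
\end{equation}
At a point of the plane, $\Psi'_\eta$ has eigenvalue $g'_\eta(a)$ on $e_\mu+e_\nu$, eigenvalue $g'_\eta(y)$ on $e$, and the average of these two on every other $e_\rho$.

We will use the following \emph{shadowing property}. Let $Q$ be a compact subset of the plane whose orbits converge to a fixed point at which $\|\Psi'_\eta\|<1$. If $\vartheta_0$ is small, every sequence $m_{t+1}=\Psi_\eta(m_t)+O(\vartheta)$ that starts close enough to $Q$ is within $C\vartheta$ of the fixed point from step $T/2$ on. Indeed, the orbits from $Q$ enter a ball on which $\Psi_\eta$ contracts within a bounded number of steps, and errors grow by a bounded factor until then.

\subsection{Results}
Put $a_t=a_H$ for $t\le0$ and $a_{t+1}=g_{\eta_R}(a_t)$ for $t\ge0$, so that $a_H\le a_t\le a_R$. For $-T\le t\le T$ define the mixed state
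\[
\hat m_t=\tfrac12a_t(e_\mu+e_\nu),
\]
and for $t<T$ let $M_t=\Psi'_{\eta^t}(\hat m_t)$. The eigenvalue of $M_t$ on $e$ is $\phi'(\eta^t)$. It is less than $1/2$ during the hold and equals $4/3$ during the release. By Lemma~\ref{scalar}, all other eigenvalues are at most
\[
\lambda_0=\max\{g'_{1/2}(a_H),11/12\}<1 .
\]
Put $\lambda=(1+\lambda_0)/2$. Let $\theta$ be the first $t\ge-T$ with $\|m_t-\hat m_t\|>r$, or $T$ if there is no such $t<T$.

\begin{lemma}\label{outcome}
Suppose that the cycle starts from a state retrieving $\mu$ and that \eqref{macro} holds. Then $\theta>0$. If $\theta\le T/2$, the final state retrieves $\nu$ when $y_\theta>0$ and $\mu$ when $y_\theta<0$.
\end{lemma}
\begin{proof}
The pulse leads to within $C(\delta+\vartheta)$ of $u_He_\mu+\beta e_\nu$, where $\beta=b\langle\chi(m_*\xi^\mu+\eta_P)\rangle$. Since $0<\beta<1<2u_H$, this point has $a>u_H$ and $|y|<u_H$. Its orbit under \eqref{plane} converges to $(a_H,0)$. By shadowing, $\|m_t-\hat m_t\|\le C\vartheta$ for $-T\le t\le0$, so $\theta>0$.

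For $t\ge0$ write $m_t=\hat m_t+y_te/2+u_t$, with $u_t\perp e$. By \eqref{plane}, the image of $\hat m_t+y_te/2$ differs from $\hat m_{t+1}$ by a multiple of $e$. Hence $\|u_{t+1}\|\le(\lambda_0+Cr)\|u_t\|+C\vartheta$ for $t<\theta$. It follows that $\|u_\theta\|\le C\vartheta$ and $r\le|y_\theta|\le Cr$.

If $y_\theta>0$, the orbit of $(a_\theta,y_\theta)$ converges to $(a_R,a_R)$, which is $a_Re_\nu$. If $y_\theta<0$, it converges to $a_Re_\mu$. Apply shadowing to the remainder of the release, and again to the rest phase.
\end{proof}

It remains to find the sign of $y_\theta$. Equation \eqref{macro} cannot give it, because its error may be of order one while $w$ is of order $N^{-1/2}$.

\section{Selection at the mixed state}
\subsection{Theory}
We compare the network with a reference network from which the unstable direction has been removed, in the spirit of the cavity method \cite{MPV}. The comparison uses gradients of conditional expectations, as in the semigroup method \cite{BGL}, and not individual trajectories.

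Let $\Pi$ be the orthogonal projection of $\mathbb R^p$ whose kernel is spanned either by $e$, or by $e$ and one $e_\rho$ with $\rho\ne\mu,\nu$. Then $\Pi\hat m_t=\hat m_t$, $\Pi$ commutes with $M_t$, and $\|\Pi M_t\|\le\lambda_0$. The \emph{reference network} has connections
\[
J_0=N^{-1}\Xi\,\Pi A\Pi\,\Xi^T-(p/N)I
\]
and bias inputs with means $b_t(\xi_i^\mu+\xi_i^\nu)/2$. It starts at time $-T+1$ from the product law with means $\phi(\xi_i\cdot\hat m_{-T}+1/2)$. Its law depends only on $\Xi\Pi$ and $\Pi W\Pi$. Let $P_t$ be its transition operator and $\bar m_t$ its mean overlap vector.

Let $\cB_t=\{x:\|\Pi m(x)-\hat m_t\|\le r\}$. Call a product law \emph{$t$-good} if $\|\Pi\,\E m-\hat m_t\|\le\lambda r$. By \eqref{conc}, such a law gives negligible probability to the complement of $\cB_t$. From $x\in\cB_t$, one step of the reference network satisfies
\begin{equation}\label{refcontr}
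\|\Pi\,\E m_{t+1}-\hat m_{t+1}\|\le(\lambda_0+Cr)\|\Pi m(x)-\hat m_t\|+C\vartheta
\end{equation}
by Lemma~\ref{patterns}(ii), so its law is $(t+1)$-good. Likewise, one step of the true network at a time $-T\le t<\theta$ has a $(t+1)$-good law. The initial law of the reference network is good as well, and \eqref{conc} and \eqref{refcontr} give
\begin{equation}\label{refmean}
\|\Pi\bar m_t-\hat m_t\|\le C\vartheta .
\end{equation}

For a function $G$ on $\{\pm1\}^N$ put $D_jG=\frac12(G|_{x_j=1}-G|_{x_j=-1})$. Under a product law with mean vector $z$, we have
\begin{equation}\label{prod}
\frac{\partial\,\E G}{\partial z_j}=\E D_jG,\qquad
\|G-\E G\|_{L^k}\le C\sqrt k\,\bigl\|\,\|DG\|\,\bigr\|_{L^k}\quad(k\ge2).
\end{equation}
The first formula expresses multilinearity. The second is Theorem 2 of ref.~\cite{BBLM}, applied to $\pm G$.

\begin{lemma}\label{gradient}
Put $\Gamma_s=\diag\bigl(\phi'(\xi_i\cdot\hat m_s+\eta^s)\bigr)$ and $S_s=\Xi\Pi\Xi^T\Gamma_s/N$. For every $G$ and $x\in\cB_s$,
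\begin{equation}\label{onestep}
\bigl\|DP_sG(x)-S_s\,(P_sDG)(x)\bigr\|\le Cr^{1/3}\bigl(P_s\|DG\|^2(x)\bigr)^{1/2}.
\end{equation}
If $|G|\le2$ everywhere and $\|DG\|\le\ell$ on $\cB_t$, with $\ell\ge1/N$, then for $-T\le s\le t\le T$
\begin{equation}\label{decay}
\|DP_s\cdots P_{t-1}G\|\le C\lambda^{t-s}\ell\quad\text{on }\cB_s .
\end{equation}
\end{lemma}
\begin{proof}
Write $P_sG(x)=f(h)$, where $h=J_0x$ and $f(h)=\E\,G(\sgn(h+\zeta+\eta^s+cB))$. Flipping $x_j$ adds to $h$ a vector $k_j$, equal to $-2x_j$ times the $j$th column of $J_0$. A shift of the Gaussian variable $\zeta$ gives the exact formula
\begin{gather*}
f(h+k_j)-f(h)=k_j\cdot\nabla f(h)+\E[(G-\E G)Z_j],\\
Z_j=\exp\Bigl(\frac{k_j\cdot\zeta}{\sigma^2}-\frac{\|k_j\|^2}{2\sigma^2}\Bigr)-1-\frac{k_j\cdot\zeta}{\sigma^2}.
\end{gather*}
The Gram matrix $Q_{jl}=k_j\cdot k_l/\sigma^2$ has $\|Q\|\le C$ and $Q_{jj}\le Cp/N$, and
\[
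\E Z_jZ_l=\sum_{n\ge2}Q_{jl}^n/n!.
\]
Schur's inequality says that $\|Q\circ X\|\le(\max_jQ_{jj})\|X\|$ for the entrywise product with a positive semidefinite $Q$. So the matrix $(\E Z_jZ_l)$ has norm at most $Cp/N$. By duality and \eqref{prod},
\[
\|DP_sG(x)-J_0^T\nabla f(h)\|^2=\frac14\sum_j\bigl(\E[(G-\E G)Z_j]\bigr)^2\le\frac{Cp}N\,\E\|DG\|^2 .
\]

Again by \eqref{prod}, $\nabla f=\Gamma\,\E DG$, where $\Gamma_{ii}$ is the derivative of the mean of neuron $i$ with respect to $h_i$. On $\cB_s$ we have $\|h-\Xi\hat m_s\|\le Cr\sqrt N$. Hence Lemma~\ref{patterns}(iii) applies to $(\Gamma-\Gamma_s)/C$. Together with $\|J_0^T-\Xi\Pi\Xi^T/N\|\le C\vartheta$, it gives $\|J_0^T\Gamma-S_s\|\le Cr^{1/3}$. This proves \eqref{onestep}.

By Lemma~\ref{patterns}(i), $\|\Xi^T\Gamma_s\Xi/N-M_s\|\le C\vartheta$. A product of $n$ consecutive matrices $S_s$ therefore has norm at most $C_0\kappa^n$, where $\kappa=(\lambda_0+\lambda)/2$ and $C_0\ge1$ depends only on $\sigma,c$. Let $\ell_s$ be the maximum over $\cB_s$ of the left side of \eqref{decay}. All gradients are at most $2\sqrt N$, and the network leaves the sets $\cB_s$ with negligible probability. Iterating \eqref{onestep} thus gives
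\[
\ell_s\le C_0\kappa^{t-s}\ell+Cr^{1/3}\sum_{n=s}^{t-1}\kappa^{n-s}\ell_{n+1}+N^Ce^{-\sqrt N/2}.
\]
The last term is $o(\lambda^{2T}\ell)$. For small $r$, backward induction gives $\ell_s\le2C_0\lambda^{t-s}\ell$.
\end{proof}

Put $\lambda_1=(1+\lambda)/2$. For a sequence $u_t$ let $u_t^*=\max_{-T\le s\le t}\lambda_1^{t-s}|u_s|$, so that $\sum_{s\le t}\lambda^{t-s}|u_s|\le Cu_t^*$. The sizes of the perturbation and of the noise are
\[
U_t=\|(A-\Pi A\Pi)m_t\|+w,\qquad E_t=\sqrt{(L+|t|)/N}+\lambda_1^{t+T}.
\]
Note that $E_t^*\le CE_t$ and $A-\Pi A\Pi=(I-\Pi)A+\Pi W(I-\Pi)$.

\begin{lemma}\label{response}
Let $v$ be a unit vector, which may depend on $\Xi$ and $W$. For any initial state, except with probability $Ce^{-L}$ over the noise,
\begin{equation}\label{resp1}
v\cdot m_{t+1}=v\cdot\bar m_{t+1}+O(U_t^*+E_t)\qquad(-T\le t<\theta).
\end{equation}
Suppose that $v$ is $e/\sqrt2$ or $e_\rho$, that $\Pi v=0$, and that $M_tv=\gamma_tv$. Excluding also a set of patterns of probability $Ce^{-L}$, which does not depend on the initial state, we have for the same $t$
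\begin{equation}\label{resp2}
v\cdot m_{t+1}=\gamma_t\,v\cdot Am_t+\tfrac12b_t\chi(\eta^t)\,v\cdot e+O(r^{1/3}U_t^*+E_t).
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$. Put $G_{t+1}(x)=v\cdot m(x)$ and $G_s=P_sG_{s+1}$ for $-T<s\le t$. Let $G_{-T}$ be the constant $v\cdot\bar m_{t+1}$. By \eqref{decay}, $\|DG_s\|\le C\lambda^{t-s}/\sqrt N$ on $\cB_s$. Let $\E_s$ be the expectation for the true network given the past up to time $s$. Then
\begin{equation}\label{tele}
v\cdot m_{t+1}-v\cdot\bar m_{t+1}=\sum_{s=-T}^t\bigl[G_{s+1}(x^{s+1})-\E_sG_{s+1}\bigr]+\sum_{s=-T}^t\bigl[\E_sG_{s+1}-G_s(x^s)\bigr].
\end{equation}

In the first sum insert the factors $\mathbf 1[s<\theta]$, which equal one when $t<\theta$. Apply \eqref{prod} conditionally, with $k=1+L+|t|\le2N^{1/4}$. States outside $\cB_{s+1}$ contribute at most $N^Ce^{-N^{1/4}/2}$. By Minkowski's inequality, the sum has $L^k$ norm at most $C\sqrt{k/N}$. By Markov's inequality it is $O(E_t)$ except with probability $e^{-L-|t|}$. These probabilities sum over $t$ to $Ce^{-L}$.

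Each term of the second sum is the difference of the expectations of $G_{s+1}$ under two $(s+1)$-good product laws. Linear interpolation of their mean vectors preserves goodness. By \eqref{prod}, the term is at most $C\lambda^{t-s}/\sqrt N$ times the distance between these vectors. For $s=-T$ the distance is at most $2\sqrt N$, and the term is $O(E_t)$. For $s>-T$, the mean value theorem expresses the difference of the mean vectors as
\begin{equation}\label{diff}
\tilde\Gamma\,\Xi(A-\Pi A\Pi)m_s+\tfrac12b_s\diag\bigl(\chi(h_i+\eta^s)\bigr)\,\Xi e,\qquad h=Jx^s.
\end{equation}
Here $\tilde\Gamma$ is diagonal and bounded, and $\operatorname{tr}(\tilde\Gamma-\Gamma_s)^2\le Cr^2N$. The norm of \eqref{diff} is at most $C\sqrt N\,U_s$, which proves \eqref{resp1}.

For \eqref{resp2} we refine three parts of \eqref{tele}. First, given $\Xi\Pi$ and $W$, the entries of $\Xi v$ are independent, symmetric and bounded, whereas the mean state of the reference network is fixed. Hoeffding's inequality gives $v\cdot\bar m_{t+1}=O(E_t)$ for all $t$, except with probability $Ce^{-L}$.

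Second, $DG_{t+1}=\Xi v/N$ and $\Pi M_tv=0$. Thus $\|S_tDG_{t+1}\|\le C\vartheta/\sqrt N$, and \eqref{onestep} gives $\|DG_t\|\le Cr^{1/3}/\sqrt N$ on $\cB_t$. Applying \eqref{decay} to $G_t$, we gain a factor $r^{1/3}$ in all terms with $s<t$ of the second sum.

Third, the term $s=t$ is exactly the scalar product of $\Xi v/N$ with \eqref{diff}. By Lemma~\ref{patterns}(i) and (iii),
\[
\Xi^T\tilde\Gamma\Xi/N=M_t+O(r^{1/3}),\qquad
\Xi^T\diag\bigl(\chi(h_i+\eta^t)\bigr)\Xi e/N=\chi(\eta^t)e+O(r^{1/3}).
\]
The second formula uses that $\xi\cdot\hat m_t=0$ whenever $\xi\cdot e\ne0$. Since $\Pi v=0$, we obtain \eqref{resp2}.
\end{proof}

\subsection{Results}
\begin{theorem}\label{thm}
Fix $0<c\le\sigma\le0.12$ and $0<b\le1$. There is $K$, and for every sufficiently small $\delta>0$ there is $\alpha>0$, such that the following holds for large $N$ and all $L\in[1,N^{1/4}]$. Put $\pi=CNe^{-L}$ in setting A and $\pi=Ce^{-L}$ in setting B, and let $\mu\ne\nu$.

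With probability at least $1-\pi$, the network has the following property. From every state retrieving $\mu$, the cycle with cue $\nu$ ends, with probability at least $1-\pi$, in a state that retrieves $\nu$ if $\mu\to\nu$ and retrieves $\mu$ otherwise.

In setting B this holds conditionally on the relation between $\mu$ and $\nu$.
\end{theorem}
\begin{proof}
We repeatedly use an elementary fact. If $|u_{-T}|\le C$ and $|u_{s+1}|\le\lambda u_s^*+f_s$ for $s<t$, then $u_t^*\le CE_t+(\lambda u_t^*+f_t^*)/\lambda_1$, and so
\begin{equation}\label{gron}
u_t^*\le C(f_t^*+E_t).
\end{equation}
Put $\Delta=W_{\nu\mu}-W_{\mu\nu}$ and $\hat w=\max\{w,|\Delta|\}$. Then $\Delta\ge w$ if $\mu\to\nu$, and $\Delta\le0$ otherwise. In both settings $|W_{\nu\mu}|+|W_{\mu\nu}|\le\hat w$. Define $V_\rho=W_{\nu\rho}-W_{\mu\rho}$ for $\rho\ne\mu,\nu$, and $V_\mu=V_\nu=0$. For $-T\le t<\theta$,
\begin{equation}\label{drive}
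e\cdot Am_t=y_t+\tfrac12a_t\Delta+O(r\hat w)+V\cdot m_t .
\end{equation}
The last term is the interference from the other transitions. We first show that
\begin{equation}\label{interf}
|V\cdot m_t|\le C\vartheta(w+y_t^*)+CE_t .
\end{equation}

\emph{Interference in setting A.} Put $z_t=\max_{\rho\ne\mu,\nu}|m_t^\rho|$. Every component of $Wm_t$ is at most $2\omega+Rz_t$ in modulus. For each $\rho$, apply \eqref{resp2} with $v=e_\rho$ and $\ker\Pi=\operatorname{span}(e,e_\rho)$. The union bound over $\rho$ produces the factor $N$ in $\pi$. Here $\gamma_t\le\lambda_0$ and $U_t\le C(|y_t|+z_t+\omega)$, so
\[
z_{t+1}\le(\lambda_0+R+Cr^{1/3})z_t^*+C(\omega+y_t^*+E_t).
\]
By \eqref{gron}, $z_t\le C(\omega+y_t^*+E_t)$. Now $|V\cdot m_t|\le2Rz_t$, $R\omega\le\alpha w$ and $R\le\alpha\le\vartheta$, which gives \eqref{interf}.

\emph{Interference in setting B.} Take $\ker\Pi=\operatorname{span}(e)$. For any one $\rho$, exchange the relation of $\rho$ to $\mu$ with its relation to $\nu$. This preserves the law of the graph and the matrix $\Pi W\Pi$, and it reverses the sign of $V_\rho$ only. Hence, given $\Xi$, $\Pi W\Pi$ and all the moduli $|V_\rho|\le w$, the signs of the nonzero $V_\rho$ are independent and uniform, while $\bar m_{t+1}$ is fixed. By Hoeffding's inequality and \eqref{refmean}, except with probability $Ce^{-L}$,
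\[
|V\cdot\bar m_{t+1}|\le Cw\vartheta\sqrt{L+|t|}\le CK\vartheta_0E_t\le E_t\qquad\text{for all }t.
\]
Moreover $\|V\|\le2\vartheta$, and $U_t\le C(|y_t|+w+|V\cdot m_t|)$ by \eqref{drive}. Equation \eqref{resp1} in the direction of $V$ gives
\[
|V\cdot m_{t+1}|\le C\vartheta\bigl((V\cdot m)_t^*+y_t^*+w\bigr)+CE_t,
\]
and \eqref{gron} gives \eqref{interf}.

\emph{Amplification.} In either setting, apply \eqref{resp2} with $v=e/\sqrt2$ and $\ker\Pi=\operatorname{span}(e)$. By \eqref{drive} and \eqref{interf}, $U_t^*\le C(y_t^*+\hat w+E_t)$. Inserting the value of $b_t$, we obtain for $-T\le t<\theta$
\begin{equation}\label{main}
y_{t+1}=\phi'(\eta^t)\,(y_t+F_t)+O\bigl(r^{1/3}(y_t^*+\hat w)+E_t\bigr),\qquad F_t=\frac{a_t\Delta}2-\frac{a_Hw}4 .
\end{equation}
Since $a_t\ge a_H>0.8$, we have $F_t\ge\hat w/5$ if $\mu\to\nu$, and $F_t\le-\hat w/5$ otherwise. Also $|F_t|\le\hat w$. We treat the first case; the second follows on replacing $y$ by $-y$.

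By Lemma~\ref{outcome}, $\theta>0$. During the hold, $\phi'(\eta^t)<1/2$, so \eqref{gron} gives $y_t^*\le C(\hat w+E_t)$ for $t\le0$. Equation \eqref{main} then gives
\[
y_{t+1}\ge\phi'(1/2)\,y_t-C(r^{1/3}\hat w+E_t)\qquad(t<0).
\]
For large $K$ we have $\lambda_1^T\le N^{-1/2}$, and hence $E_t\le2\sqrt{1+t}\;w/K$ for $t\ge0$. It follows that
\[
y_0^*\le C\hat w,\qquad y_0\ge-C(r^{1/3}+1/K)\hat w .
\]
The first step of the release has gain $4/3$, so $y_1\ge\hat w/5$ for small $r$ and large $K$.

Suppose that $1\le t<\theta$ and that $y_{s+1}\ge\frac54y_s$ for $1\le s<t$. Then $y_t^*+\hat w\le Cy_t$ and $E_t\le Cy_t/K$, and \eqref{main} gives
\[
y_{t+1}\ge\bigl(\tfrac43-Cr^{1/3}-C/K\bigr)y_t\ge\tfrac54y_t .
\]
By induction, $y_\theta\ge(5/4)^{\theta-1}w/5>0$. Since $y_\theta\le2$ and $w\ge N^{-1/2}$, we have $\theta\le C\log N\le T/2$. Lemma~\ref{outcome} completes the proof. The events excluded for $(\Xi,W)$ do not depend on the initial state.
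\end{proof}

Fix $k>0$. We say that a graph is \emph{retrieved without error} if, with probability tending to one, the network has the following property: for any initial retrieval state and any list of $N^k$ cues, each different from the pattern then current, all cycles have the correct outcome with probability $1-o(1)$. In particular, the network can follow any walk of that length.

\begin{corollary}\label{cap}
The following hold, with constants that may depend on $\sigma,c,b,\delta$ and $k$.
\begin{enumerate}
\item[(i)] Use the original connections with fixed $\varepsilon\le\alpha/d^2$. Every oriented graph on $p\le\alpha N$ patterns with in- and out-degrees at most a constant $d$ is retrieved without error.
\item[(ii)] Use the original connections with fixed $\varepsilon\le\alpha/2$. The same holds for every oriented graph on $p\le\alpha N$ patterns with out-degrees $d$ and in-degrees at most $2d$, provided that $d\le\mathrm{const}\cdot\varepsilon\sqrt{N/\log N}$. This allows order $N^{3/2}/\sqrt{\log N}$ transitions.
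\item[(iii)] In setting B with fixed $q$, order $N^2/\log^4N$ transitions are retrieved without error.
\item[(iv)] In setting B with fixed $q$, any fixed positive error rate per cycle, for stored and for absent transitions, is attained with order $N$ patterns and order $N^2$ transitions.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i)--(iii) take $L=(k+4)\log N$. Use a union bound over the pairs $(\mu,\nu)$, and then over the cycles by the Markov property. In (i) take $(w,\omega,R)=(\varepsilon/d,\varepsilon,\varepsilon d)$, and in (ii) take $(\varepsilon/d,\varepsilon/d,2\varepsilon)$. For (iv) take $L$ to be a large constant. In setting B the number of transitions is $(q+o(1))p^2$, and we take $p=\lfloor\alpha N/L^2\rfloor$.
\end{proof}

Walks on a graph with loops or reciprocal transitions are also covered by (i) and (ii), at the cost of three patterns $(\mu,j)$, $j\in\mathbb Z_3$, per vertex. Store $(\mu,j)\to(\nu,j+1)$ whenever $\mu\to\nu$. The resulting graph is oriented and has the same degrees.

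The order in (iv) is the largest possible with $O(N)$ patterns. The next result shows that, for cycles of length $O(\log N)$, the degree in (ii) is optimal up to a factor of order $\log N$.

\begin{proposition}
Use the original connections, and let $\mu$ have out-degree $d$. Consider two graphs that differ only in that $\mu\to\nu$ is replaced by $\mu\to\nu'$. Suppose that the same initial state and the same input of duration $\tau$ lead to retrieval of $\nu$ with probability at least $2/3$ for the first graph and at most $1/3$ for the second. Then $d\le3\varepsilon\sqrt{N\tau}/\sigma$.
\end{proposition}
\begin{proof}
In any state the two vectors of internal potentials differ by $(\varepsilon/d)m^\mu(\xi^{\nu'}-\xi^\nu)$, whose squared norm is at most $4N\varepsilon^2/d^2$. Because $\zeta$ is Gaussian, the chain rule bounds the relative entropy of the two trajectories by $2N\tau\varepsilon^2/(d\sigma)^2$. By Pinsker's inequality it is at least $2/9$.
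\end{proof}

In the example of ref.~\cite{KKOO}, only the branch is cued, and the other transitions are made by the common input alone. Our cycle has this property too.

\begin{proposition}
In Corollary~\ref{cap}(i), let $\varepsilon$ be small enough depending on $d$, and let $p/N$ be small enough depending on $\varepsilon$. Suppose that $\nu$ is the only successor of $\mu$. Then $T$ steps of rest, followed by a cycle with $b_t\equiv0$, lead from $\mu$ to $\nu$ with the probabilities of Theorem~\ref{thm}.
\end{proposition}
\begin{proof}
Constants may now depend on $d$. For small $p/N$, equation \eqref{macro} holds with error $O(\varepsilon^2)$. We have $We_\mu=\varepsilon e_\nu$, $\|W\|\le C\varepsilon$ and $\Psi'_\eta(ue_\mu)=g'_\eta(u)I$. Linearization at the stable point $m_*e_\mu$ shows that the rest ends at $m_*e_\mu+se_\nu+O(\varepsilon^2)$, with $0\le s\le C\varepsilon$. The pulse then leads to $u_He_\mu+s_0e_\nu+O(\varepsilon^2)$, with $s_0\asymp\varepsilon$.

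After $n$ steps of the hold write $m=u_He_\mu+v_n$. With $\Lambda=g'_{1/2}(u_H)>1$,
\[
v_{n+1}=\Lambda(v_n+\varepsilon u_He_\nu)+O(\|v_n\|^2+\varepsilon^2).
\]
Define $s_{n+1}=\Lambda(s_n+\varepsilon u_H)$, so that $s_n\asymp\varepsilon\Lambda^n$. Summing the errors gives $\|v_n-s_ne_\nu\|\le Cs_n^2$, up to the first $n$ at which $s_n$ exceeds a small constant $r'$. Since the plane is invariant under $\Psi_{1/2}$, the component orthogonal to it satisfies
\[
\|v_{n+1}^\perp\|\le(\Lambda+Cs_n)\|v_n^\perp\|+C\varepsilon s_n,\qquad\text{whence}\qquad\|v_n^\perp\|\le C\varepsilon(n+1)s_n .
\]
At that first $n=O(\log(1/\varepsilon))$, the state is therefore within $C\varepsilon\log(1/\varepsilon)$ of the compact planar set on which $a-u_H$ and $y+u_H$ lie in $[r'/2,Cr']$. This set is attracted to $(a_H,0)$, so shadowing gives Lemma~\ref{outcome} for small $\varepsilon$. The proof of Theorem~\ref{thm} then applies with $F_t=a_t\Delta/2$.
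\end{proof}

\section{Conclusion}
We proved that a common external input and an arbitrarily weak bias input control the retrieval of branching sequences with extensively many patterns. The network also rejects cues that do not correspond to a stored transition. The number of transitions can be of order $N^2$, although each transition is then far weaker than the crosstalk. The common input makes this possible by leaving one unstable direction at the mixed state, along which a single entry of $W-W^T$ is amplified.

The result has several limitations. The constants $\alpha$ and $\varepsilon$ are small and have not been evaluated, so the value $\varepsilon=0.1$ of ref.~\cite{KKOO} is not claimed. The common input is a designed signal and not Gaussian noise. As in ref.~\cite{KKOO}, the cue is correlated with the target pattern; we do not treat the arbitrary transition labels of refs.~\cite{Cotteret,Dabagia}. Finally, the quadratic capacity is proved for random graphs. Whether it can be attained for every graph, or with arbitrary labels, remains open.

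\end{document}
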